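\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\manifold}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}

\begin{document}

\title{Small Triangulations of Simply Connected $4$-Manifolds from Layered $3$-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spreer and Tobin showed, with the aid of a computer, that every connected sum of copies of the standard $\CP$ and $S^2\times S^2$ has a triangulation with $2\beta_2+2$ pentachora. We give a short proof by hand. We take the cone over a layered $3$-sphere with $\beta_2+1$ tetrahedra and glue one more pentachoron to each tetrahedron. All but the last of these are $2$-handles, attached along unknots and Hopf links.
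\end{abstract}

\section{Introduction}

The \emph{complexity} of a piecewise linear (PL) manifold is the least number of simplices from which it can be assembled, cf.\ \cite{Matveev}. We allow \emph{generalised triangulations}, in which a simplex may be glued to itself. Such triangulations can be very small, but it can be hard to see which manifold they represent.

In dimension three, the layered triangulations of Jaco and Rubinstein \cite{JR} are both small and easy to identify, and infinitely many of them are known to be minimal \cite{JRT}. In dimension four, Basak and Spreer \cite{BS} gave graph-encoded triangulations of the standard simply connected manifolds with $6\beta_2+2$ pentachora, where $\beta_2$ is the second Betti number. Burke, Burton and Spreer \cite{BBS} studied the PL types of triangulations with up to six pentachora by computer. This article concerns the following result.

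\begin{theorem}[Spreer and Tobin \cite{ST}]
\label{thm:intro}
Every connected sum $\manifold$ of copies of the PL standard $\CP$ and $S^2\times S^2$, with arbitrary orientations, has a triangulation with $2\beta_2(\manifold)+2$ pentachora.
\end{theorem}

This number is conjectured to be optimal \cite{Burke,STvertex}, a question we do not address. The proof in \cite{ST} is an induction over four families of triangulations. Its base cases, induction steps and connected sum construction rest on nine sequences of local moves found by computer search.

Our proof has one family and needs no local moves or machine verification. Gluing a certain pentachoron to a one-tetrahedron solid torus in the boundary of a $4$-manifold attaches a $2$-handle. If the boundary is layered, this removes one layer and turns the next into a one-tetrahedron solid torus, so the step can be repeated. Starting from the cone over a layered $3$-sphere, we obtain a handle decomposition that displays the connected sum.

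The pentachoron in question is the double snapped ball $\mathrm{DSB}_2$, which closes off the chains in \cite{ST} and whose name is due to Burke. Our construction came from studying the gluing tables in \cite{ST}, and for $\CP$, $S^2\times S^2$ and $\CP\#\CPbar$ it returns the triangulations given there. Burke \cite{Burke} observed plumbings of spheres inside small triangulations, and Casali \cite{Casali} realised $2$-handles by local changes to a cone in the graph-encoded setting. Encoding these manifolds by a sequence of slopes on a torus goes back to Orlik and Raymond \cite{OR}. We use no results from these works.

Section~\ref{sec:background} collects standard facts, and Section~\ref{sec:setup} shows how one pentachoron attaches a handle. We define the triangulations in Section~\ref{sec:construction} and identify them in Section~\ref{sec:type}, which proves Theorem~\ref{thm:intro}. As a supplement, Section~\ref{sec:families} recovers the PL types of the four families of \cite{ST}.

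\section{Background}
\label{sec:background}

\subsection{4-Manifolds}

All manifolds are compact and PL, and $\cong$ denotes PL-homeomorphism. From \cite{RS} we use that a codimension-zero submanifold of the boundary has a collar, that the cone over a sphere is a ball, and that a boundary sphere can be filled with a ball in only one way up to $\cong$. If $W$ is a $4$-manifold with $\partial W\cong S^3$, we write $\widehat W$ for the filled manifold.

\begin{lemma}[{\cite[Chapters 4 and 5]{GS}}]
\label{lem:kirby}
Let $W$ be a connected oriented $4$-manifold with boundary $S^3$.
\begin{enumerate}[label=(\alph*)]
\item Attaching a $2$-handle along an unknot with framing $+1$ or $-1$ adds a connected summand $\CP$ or $\CPbar$, respectively, to $\widehat W$.
\item Attaching $2$-handles along a Hopf link with framings $0$ and $k$ adds a connected summand $S^2\times S^2$ to $\widehat W$ if $k$ is even, and $\CP\#\CPbar$ if $k$ is odd.
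\end{enumerate}
\end{lemma}

Two solid tori glued along their boundaries form $S^3$ if their meridians $\mu,\lambda$ are a basis for the first homology of the common torus. Their cores then form a Hopf link. The class $\pm(\lambda+k\mu)$ gives the core of the first solid torus the framing $k$ or $-k$. The sign is determined by the intersection number $\mu\cdot\lambda$, with the torus oriented as the boundary of that solid torus.

\subsection{Triangulations}

A \emph{triangulation} of a closed $d$-manifold is a finite set of $d$-simplices whose $(d-1)$-faces are glued in pairs by affine maps, so that the quotient is PL-homeomorphic to the manifold. No face may be identified with itself by a map other than the identity. In our construction the vertices of each simplex are labelled $0,\dots,d$, and \emph{every gluing preserves their order}. The last condition is then automatic, and a gluing is specified by naming two faces.

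The \emph{cone} over a $3$-dimensional triangulation has one pentachoron for each tetrahedron. The apex is labelled $4$, and the gluings extend those of the tetrahedra.

\subsection{Layered Solid Tori}

The following material is standard, see \cite{JR} or \cite[Section 3]{LS}. For a basis $a,b$ of $\ZZ^2=H_1(\RR^2/\ZZ^2)$, let $F(a,b)=F(b,a)$ be the torus $\RR^2/\ZZ^2$ divided into the two ordered triangles $[0,a,a+b]$ and $[0,b,a+b]$.

Call $012$ and $123$ the \emph{lower faces} of a tetrahedron $\tau$, and $013$ and $023$ its \emph{upper faces}. We \emph{place $\tau$ at $(a,b)$} by projecting its vertices $0,1,2,3$ to
\[
0,\qquad a,\qquad a+b,\qquad 2a+b.
\]
The image is a fundamental parallelogram for $\ZZ^2$. The lower faces project onto the triangles of $F(a,b)$, and the upper faces onto those of $F(a,a+b)$.

Gluing the two lower faces together gives the \emph{one-tetrahedron solid torus} $R$, with boundary $F(a,a+b)$. Its meridian is $a-b$, since this primitive class is killed by the identification of the edges $01$ and $12$.

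Suppose instead that we glue the lower faces of $\tau$ to the boundary $F(a,b)$ of a solid torus. This is called \emph{layering}. The tetrahedron is the region between two graphs over its parallelogram, which agree along the sides. So layering just pushes the boundary outwards in an external collar. The result is a solid torus with boundary $F(a,a+b)$ and the same core, and each class in $\ZZ^2$ that described a meridian or a framing still describes the same one.

\section{Setup}
\label{sec:setup}

\subsection{Folding a Torus}

To \emph{fold} $F=F(a,b)$ is to glue its two triangles together. The quotient is a M\"obius band. We call $\pm(a-b)$ the \emph{slope} of the fold. Let $U$ be $F\times[0,1]$ with the end $F\times\{0\}$ folded.

\begin{lemma}
\label{lem:fold}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $U$ is a solid torus whose meridian is the slope of the fold.
\item Let $J$ be a point or an interval, and let $Q=F\times J$ be a codimension-zero submanifold of the boundary of a manifold $Y$. Folding $F\times\{t\}$ for all $t\in J$ turns $Y$ into a manifold PL-homeomorphic to $Y\cup_Q(U\times J)$. The homeomorphism is the identity outside an arbitrarily small neighbourhood of $Q$.
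\end{enumerate}
\end{lemma}

\begin{proof}
The fold is the quotient by the involution exchanging $a$ and $b$. The map $\xi a+\eta b\mapsto\xi+\eta \bmod 1$ fibres $F$ by circles in the class $a-b$, and the involution reflects each of them. An annulus with one boundary circle folded by a reflection is a disc. So $U$ is a disc bundle over the circle with boundary a torus, which proves (a).

Stretching a thin collar of $Q$ identifies $Y$ with $Y\cup(Q\times[0,1])$, with $Q$ corresponding to the free end $Q\times\{0\}$. Folding this end turns $Q\times[0,1]$ into $U\times J$, which proves (b).
\end{proof}

\subsection{A 2-Handle from One Pentachoron}

Let $S$ be a tetrahedron with its lower faces glued together and its upper faces glued together. Thus $S$ is $R$ with its boundary $F(a,a+b)$ folded. This fold has slope $b$, and $a-b,b$ is a basis, so $S\cong R\cup U\cong S^3$ by Lemma~\ref{lem:fold}.

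A \emph{cap} $C$ is a cone over $S$. It is a $4$-ball consisting of one pentachoron, with gluings $0124\to1234$ and $0134\to0234$. To \emph{cap} a boundary tetrahedron of a $4$-manifold is to glue the free face $0123$ of a cap to it.

\begin{lemma}
\label{lem:handle}
Let $W$ be a $4$-manifold with $R$ embedded in $\partial W$, and cap the tetrahedron of $R$. The result $W\cup C$ is PL-homeomorphic to $W$ with a $2$-handle attached along $R$ with framing $b$. The homeomorphism is the identity on $W$ outside an arbitrarily small neighbourhood of $\partial R$. The boundary of $W\cup C$ is obtained from $\partial W$ by deleting the interior of $R$ and folding $\partial R$.
\end{lemma}

\begin{proof}
Split $C$ into a collar $S\times[0,1]$ and an inner ball. The union of $W$ and this collar is the manifold $Y=W\cup_R(R\times[0,1])$ folded along $Q=\partial R\times[0,1]$. By Lemma~\ref{lem:fold}, it is PL-homeomorphic to
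\[
Y\cup_Q(U\times[0,1])=W\cup_R\big((R\cup U)\times[0,1]\big).
\]
Putting the inner ball back gives $W\cup_R B^4$, where $\partial B^4=R\cup U$. This genus one splitting identifies $B^4$ with $D^2\times D^2$, so $B^4$ is a $2$-handle attached along $R$. Its framing is the meridian $b$ of $U$. The homeomorphism is the identity away from $Q$, and $Q\cap W=\partial R$. Finally, the boundary of $W\cup C$ is the image of the closure of $\partial W\setminus R$, on which capping only folds $\partial R$.
\end{proof}

\section{The Triangulations $\tri(p,u)$}
\label{sec:construction}

Let $p,q\ge0$, let $u=(u_1,\dots,u_q)\in\{1,2\}^q$, and put $n=p+q$. Define
\[
(w_1,\dots,w_n)=(\underbrace{2,\dots,2,1}_{p},u_1,\dots,u_q),
\]
where the first block is empty if $p=0$. Take tetrahedra $\tau_0,\dots,\tau_n$ and glue the upper faces of $\tau_{i-1}$ to the lower faces of $\tau_i$ as in Table~\ref{tab:gluings}. Place $\tau_0$ at any basis $(a_0,b_0)$ and $\tau_i$ at the basis $(a_i,b_i)$ given by the table. The gluings then match triangles with the same projection to $\RR^2/\ZZ^2$.

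\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$w_i$ & Face $013$ of $\tau_{i-1}$ & Face $023$ of $\tau_{i-1}$ & $(a_i,b_i)$\\ \hline\hline
$1$ & $\tau_i\ (123)$ & $\tau_i\ (012)$ & $(a_{i-1}+b_{i-1},\ a_{i-1})$\\ \hline
$2$ & $\tau_i\ (012)$ & $\tau_i\ (123)$ & $(a_{i-1},\ a_{i-1}+b_{i-1})$\\ \hline
\end{tabular}
\caption{The two ways of layering $\tau_i$ on $\tau_{i-1}$.}
\label{tab:gluings}
\end{table}

For $0\le j\le n$, let $V_j$ be the layered solid torus formed by $\tau_j,\dots,\tau_n$, with the lower faces of $\tau_j$ glued together. All $V_j$ have the same boundary $F$, formed by the upper faces of $\tau_n$. Let $V'_j$ be a second copy of $V_j$, with tetrahedra $\tau'_i$. Put
\[
L_{j,k}=V_j\cup_F V'_k,
\]
glued by the identity. We also allow $k=n+1$, with the convention that gluing in $V_{n+1}$ or $V'_{n+1}$ means folding $F$. In particular, $L_{n,n+1}=S$.

\begin{definition}
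The triangulation $\tri(p,u)$ is the cone over $L=L_{0,p+1}$ with every tetrahedron of $L$ capped.
\end{definition}

Since $L$ has $(n+1)+q$ tetrahedra, $\tri(p,u)$ has $2(p+2q)+2$ pentachora.

Put $s_0=b_0-a_0$, and $s_{j+1}=b_j$ for $0\le j\le n$. By Table~\ref{tab:gluings}, $a_j-b_j=\pm s_j$. Hence $V_j$ has meridian $s_j$, the fold of $F$ has slope $s_{n+1}$, and each pair $s_j,s_{j+1}$ is a basis. The table also gives $b_{j+1}=a_j+(w_{j+1}-1)b_j$, that is,
\begin{equation}
\label{eq:rec}
s_{j+2}=w_{j+1}s_{j+1}\pm s_j\qquad(0\le j<n).
\end{equation}
If $p\ge1$, the block $2,\dots,2,1$ gives $a_0=\dots=a_{p-1}=b_p=s_{p+1}$, and so
\begin{equation}
\label{eq:block}
s_{j+1}=s_j+s_{p+1}\qquad(0\le j<p).
\end{equation}
Thus $s_j,s_{p+1}$ is a basis for $0\le j\le p$. It follows that $L_{j,p+1}$ is a $3$-sphere for $0\le j\le p$, as is $L_{j,j+1}$ for $0\le j\le n$. (When the second index is $n+1$, use Lemma~\ref{lem:fold}.)

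\begin{lemma}
\label{lem:peel}
Let $0\le j\le n$, and let $V_j$ be embedded in the boundary of a $4$-manifold. Capping $\tau_j$ attaches a $2$-handle along the core of $V_j$ with framing $s_{j+1}$, and replaces $V_j$ by $V_{j+1}$ in the boundary.
\end{lemma}

\begin{proof}
The tetrahedron $\tau_j$ forms a copy of $R$ in $V_j$ with the same core, so Lemma~\ref{lem:handle} applies, with framing $b_j=s_{j+1}$. If $j=n$, folding $\partial R$ folds $F$. If $j<n$, it glues the lower faces of $\tau_{j+1}$ together. The identifications $01\sim23$ and $02\sim13$ that $\tau_{j+1}$ inherited from $R$ are consequences of this gluing, so we obtain exactly $V_{j+1}$.
\end{proof}

\section{Identifying the PL Type of $\tri(p,u)$}
\label{sec:type}

Write $N_1=\CP\#\CPbar$ and $N_2=S^2\times S^2$.

\begin{theorem}
\label{thm:main}
$\tri(p,u)$ triangulates $(\#^p\CP)\#N_{u_1}\#\cdots\#N_{u_q}$. Omitting the cap on $\tau_n$ leaves a manifold with boundary $S$.
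\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Since $S^2\times S^2$ has an orientation-reversing self-homeomorphism, we can write
\[
\manifold\cong(\#^k\CP)\#(\#^l\CPbar)\#(\#^m S^2\times S^2).
\]
After reversing the orientation if necessary, $k\ge l$. Take $p=k-l$, and let $u$ consist of $l$ ones and $m$ twos. By Theorem~\ref{thm:main}, $\tri(p,u)$ triangulates $\manifold$. It has $2(k+l+2m)+2=2\beta_2(\manifold)+2$ pentachora.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Case 1: $q\ge1$.}
The cone over $L$ is a $4$-ball, which we orient. We add the caps one at a time. Both halves of $L_{j,k}$ are embedded solid tori whenever $j,k\le n$. So Lemma~\ref{lem:peel} lets us take the boundary through the sequence
\[
L_{0,p+1}\to L_{1,p+1}\to\dots\to L_{p,p+1}
\to L_{p+1,p+1}\to L_{p+1,p+2}\to\dots\to L_{n,n}\to L_{n,n+1},
\]
with a $4$-manifold at every stage. After the first $p$ steps, the two indices are raised alternately. Denote the current manifold by $W$.

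\smallskip\noindent
\emph{The first $p$ caps.} For $0\le j<p$, we cap $\tau_j$ in the $3$-sphere $L_{j,p+1}$, whose meridians are $\mu=s_j$ and $\lambda=s_{p+1}$. By \eqref{eq:block}, the handle is attached along an unknot with framing $\lambda+\mu$, which is $+1$ or $-1$. The sign is the same for all $j$. Indeed, $V'_{p+1}$ stays in the boundary with a fixed orientation, and $s_j\cdot s_{p+1}$ is independent of $j$ by \eqref{eq:block}. Choose the orientation of the ball so that the sign is positive. By Lemma~\ref{lem:kirby}(a), after these steps $\widehat W\cong\#^p\CP$.

\smallskip\noindent
\emph{The next $q$ pairs of caps.} For $p\le j<n$, we start from the $3$-sphere $L_{j,j+1}$, whose meridians are $s_j$ and $s_{j+1}$, and cap $\tau_j$ and then $\tau'_{j+1}$. The homeomorphism of Lemma~\ref{lem:handle} for the first cap is the identity near the core of $V'_{j+1}$. So together the two caps attach handles along the cores of $V_j$ and $V'_{j+1}$, a Hopf link in $L_{j,j+1}$. The first has framing $s_{j+1}$, which is $0$. The second has framing $s_{j+2}$, which is $\pm w_{j+1}$ by \eqref{eq:rec}. By Lemma~\ref{lem:kirby}(b), the pair adds a summand $N_{w_{j+1}}$ to $\widehat W$.

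\smallskip\noindent
\emph{The last cap.} The boundary is now $L_{n,n+1}=S$. The cap on $\tau_n$ is a ball with this boundary, so adding it gives $\widehat W$.

\medskip\noindent
\textbf{Case 2: $q=0$.}
Here $L$ is $V_0$ with $F$ folded, so $V_0$ is not embedded in $L$. We therefore do this fold last. Let $Y$ be $V_0\times[0,1]$ with the tetrahedra $\tau_0,\dots,\tau_{n-1}$ of $V_0\times\{1\}$ capped. By Lemma~\ref{lem:peel}, $Y$ is a manifold with boundary
\[
(V_0\times\{0\})\cup(F\times[0,1])\cup V_n.
\]
By Lemma~\ref{lem:fold}, folding $F\times[0,1]$ gives a manifold with boundary components $L$ and $S$. Filling both with balls gives $\tri(p,u)$: the first ball together with $L\times[0,1]$ is the cone over $L$, and the second is the cap on $\tau_n$.

By the same lemma, the folded manifold is PL-homeomorphic to $Y\cup(U\times[0,1])$. This is $(V_0\cup U)\times[0,1]$ with $\tau_0,\dots,\tau_{n-1}$ capped, where $U$ is a solid torus with meridian $s_{n+1}=s_{p+1}$. After filling the end $(V_0\cup U)\times\{0\}$, the argument for the first $p$ caps applies with $U$ in place of $V'_{p+1}$. Filling the other end then gives $\#^p\CP$.
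\end{proof}

\section{The Families of Spreer and Tobin}
\label{sec:families}

The triangulations $\mathcal P(k)$, $\mathcal E(k)$, $\mathcal A(k)$ and $\mathcal D(k,l)$ of \cite[Section 4]{ST} are chains of units, called bows and hooks, with a cap at each end. They are not needed for Theorem~\ref{thm:intro}, but their PL types \cite[Theorem 5.1]{ST} follow quickly from Theorem~\ref{thm:main}. We use the labels of the gluing tables in \cite{ST}.

\begin{corollary}
$\mathcal P(k)\cong\#^k\CP$, $\mathcal E(k)\cong\#^k N_2$, $\mathcal A(k)\cong\#^k N_1$, and $\mathcal D(k,l)\cong(\#^k\CP)\#(\#^l N_2)$.
\end{corollary}

\begin{proof}
A chain with no units consists of two caps and is $S^4$. The chains with one unit are among our triangulations. The following table names the pentachoron that is the cone over each tetrahedron of $L$, with the order in which to read the vertices of its base. All other pentachora are caps.
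\[
\begin{array}{|c|c|c|c|}
\hline
 & \tau_0 & \tau_1 & \tau'_1\\ \hline\hline
\mathcal P(1)=\tri(1,\emptyset) & 1\ (0312) & 2\ (1032) & \\ \hline
\mathcal E(1)=\tri(0,(2)) & 2\ (3012) & 1\ (0312) & 3\ (0312)\\ \hline
\mathcal A(1)=\tri(0,(1)) & 2\ (3102) & 1\ (0312) & 3\ (0312)\\ \hline
\end{array}
\]
By Theorem~\ref{thm:main}, omitting the cap on $\tau_1$ leaves a manifold $X$ with boundary $S$, where $\widehat X$ is $\CP$, $N_2$ or $N_1$, respectively.

Replacing a cap in a triangulated $4$-manifold by $X$ forms the connected sum with $\widehat X$. Indeed, the cap and $X$ both have a collar $S\times[0,1]$, so the replacement only exchanges the inner ball of the cap for a copy of $X$. The longer chains arise in this way. A hook is added by replacing the last cap, and a bow by replacing the first. For $\mathcal D(k,l)$, start from $\mathcal E(l)$ with the vertex labels $3$ and $4$ exchanged, and add $k$ bows. In the vertex orders above, the gluing map is the identity for hooks, and the symmetry $i\mapsto3-i$ of $S$ for bows.

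It remains to compare the orientations of the $\CP$ summands. In an oriented chain, give each pentachoron the sign of its vertex order. The two pentachora of a bow have opposite signs, since the face opposite vertex $1$ is glued in order to the face opposite vertex $3$. Adjacent pentachora of consecutive bows also have opposite signs, since their bases are glued by the even permutation $i\mapsto3-i$. So all bows are oriented alike.
\end{proof}

\end{document}
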